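\documentclass[12pt]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\aaa}{\mathfrak{(a)}}
\newcommand{\bbb}{\mathfrak{(b)}}
\newcommand{\fff}{\mathfrak{(f)}}
\newcommand{\ttt}{\mathfrak{(t)}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $M\subset\C^N$ be a generic real submanifold of class $\mathcal C^2$, of any codimension, and let $Q$ be its model quadric at a point $p$. We prove that if the automorphisms of $Q$ are determined by their $k$-jets, then so are the germs at $p$ of CR automorphisms of $M$ of class $\mathcal C^1$. In particular, finite jet determination holds at every point where $M$ is Levi non-degenerate in the sense of Beloshapka, and $2$-jet determination holds for $M$ as soon as it holds for $Q$.
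\end{abstract}

\title[Jet determination for $\mathcal C^2$ submanifolds]{Model quadrics and finite jet determination for generic real submanifolds of class $\mathcal C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Since Poincar\'e, the symmetries of a real submanifold of $\C^N$ have been studied by comparison with those of a simple model which osculates it. For a Levi non-degenerate hypersurface the model is a hyperquadric. Its automorphisms are determined by their $2$-jets, and the hypersurface inherits this property by the work of Tanaka \cite{ta} and of Chern and Moser \cite{ch-mo}. For a generic submanifold $M\subset\C^{n+d}$ of codimension $d$, the Levi form at $p\in M$ is given by $d$ Hermitian matrices $A_1,\dots,A_d$ of size $n$, and the model is the quadric
$$Q=\{(z,w)\in\C^n\times\C^d\ |\ \re w_j={}^t\bar zA_jz,\ j=1,\dots,d\}.$$
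We write $Aut(Q,0)$ for the group of germs of biholomorphisms which fix $0$ and preserve $Q$. Beloshapka \cite{be1} characterized the quadrics whose graded algebra $\g=\bigoplus_{j\ge-2}\g_j$ of infinitesimal automorphisms is finite dimensional. These are the Levi non-degenerate ones, and he deduced finite jet determination for real analytic Levi non-degenerate submanifolds. Unlike in the hypersurface case, the order may exceed two \cite{me}, and it may be arbitrarily large \cite{gr-me}. For more general analytic and $\mathcal C^\infty$ submanifolds we refer to \cite{za,BER,ki-za} and to the survey \cite{la-mi}.

For finitely smooth submanifolds, Bertrand, Blanc-Centi and Meylan extended the stationary disc method of \cite{be-bl} to higher codimension and obtained the following result.

\begin{theo}\cite{BBM}\label{theoBBM}
If $M$ is of class $\mathcal C^4$ and fully non-degenerate at $p$, then germs at $p$ of CR automorphisms of $M$ of class $\mathcal C^3$ are determined by their $2$-jets.
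\end{theo}

The algebraic hypothesis has since been relaxed several times, still for $M$ of class $\mathcal C^4$. Tumanov \cite{tu20} treated $\mathcal C^2$ maps of strongly pseudoconvex Levi generating submanifolds. Bertrand and Meylan treated $\mathcal C^3$ maps of $\mathfrak D$-non-degenerate submanifolds \cite{be-me21} and, most recently, of submanifolds whose model has a nondefective stationary lift \cite{be-me26}. All these papers need an invertible linear combination of the $A_j$. The result closest to ours is due to Tumanov \cite{tu22} and does not use discs. If $\g_q=0$, then CR diffeomorphisms of class $\mathcal C^{q+2}$ between non-degenerate submanifolds of class $\mathcal C^{q+2}$ are determined by a weighted jet of order $q$. In particular, $\g_3=0$ gives $2$-jet determination in the class $\mathcal C^5$. He remarks that this smoothness can be lowered, but the proof rests on a differential equation for the jet, so it uses more derivatives as the order grows.

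We show that no smoothness is needed beyond what is used to write down the Levi form and the CR equations, and that no algebraic hypothesis is needed beyond the obviously necessary one. Two maps $F,G$ defined on $M$ near $p$ are said to have {\it the same $k$-jet at $p$} if $F(Z)-G(Z)=o(|Z-p|^k)$ as $Z\to p$ in $M$. For maps of class $\mathcal C^k$, this follows from the equality of the usual jets. Our main result is the following.

\begin{theo}\label{theomain}
Let $M\subset\C^N$ be a $\mathcal C^2$ generic real submanifold, let $Q$ be its model quadric at $p\in M$, and let $k\ge1$. Assume that the elements of $Aut(Q,0)$ are determined by their $k$-jets at $0$. Then the identity is the only germ of CR map $F:(M,p)\to(M,p)$ of class $\mathcal C^1$ such that
$$F(Z)=Z+o(|Z-p|^k).$$
Consequently, two germs of $\mathcal C^1$ CR diffeomorphisms from $M$ onto a generic submanifold $M'\subset \C^N$ coincide if they have the same $k$-jet at $p$.
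\end{theo}

Since one may take $M=Q$, the order is optimal for every Levi form. We draw three consequences.

\begin{cor}\label{corfinite}
Let $M\subset\C^N$ be a $\mathcal C^2$ generic real submanifold of codimension $d$, Levi non-degenerate at $p$ in the sense of Beloshapka. Then germs at $p$ of $\mathcal C^1$ CR automorphisms of $M$ are determined by their $(d+1)$-jets. If $\g_{2k}=0$, they are determined by their $k$-jets.
\end{cor}

\begin{cor}\label{cortwo}
In the setting of Corollary \ref{corfinite}, $2$-jets suffice in each of the following cases:
\begin{enumerate}[i.]
\item $A_1V,\dots,A_dV$ are linearly independent over $\C$ for some $V\in\C^n$;
\item some real linear combination of the $A_j$ is positive definite;
\item $d\le3$, or $n\le3$, or $d>(n-2)^2+1$;
\item $Q$ is strongly Levi non-degenerate and has a nondefective stationary lift in the sense of \cite{be-me26}.
\end{enumerate}
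\end{cor}

The first case contains Theorem \ref{theoBBM}. The properties of $Q$ used in these two corollaries are known; what is new is their transfer to $\mathcal C^2$ submanifolds and $\mathcal C^1$ maps. The third consequence is due to Beloshapka \cite{be1} in the real analytic case.

\begin{cor}\label{cordim}
In the setting of Corollary \ref{corfinite}, the germs at $p$ of $\mathcal C^1$ infinitesimal CR automorphisms of $M$ form a real vector space of dimension at most $\dim\g$.
\end{cor}

We make no claim about merely continuous CR maps, or about Levi degenerate points.

The classical argument \cite{ch-mo,be1} observes that the first nonzero term in the expansion of $u=F-\mathrm{id}$ belongs to $\g$. In our setting $u$ has a priori no expansion, and it could vanish to infinite order. We show that it nevertheless has a nonzero first term. The starting point is that $u$ solves a linear problem with $\mathcal C^1$ coefficients, which is close to the equation defining $\g$ at every point and at every small scale. Several of the tools are classical. The a priori estimate combines the basic identity of the $\bar\partial_b$ theory \cite{fo-ko} with a microlocal form of the reflection principle (compare \cite{NWY}). Blow-up and absorption are used as in Simon \cite{si}, and unique continuation is derived from a doubling inequality as in Garofalo and Lin \cite{ga-li}. The first term is produced by a variant of the Baouendi--Treves approximation \cite{ba-tr} and by Campanato's iteration \cite{ca}.

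\

Section 1 introduces the linear problem and solves it on the quadric. Section 2 contains the a priori estimate, and Section 3 the doubling inequality. In Section 4 we construct the first term of a solution and compare it with the ordinary jet. The results stated above are proved in Section 5.

\section{Preliminaries}

\subsection{Non-degenerate generic real submanifolds}
Let $M\subset\C^N=\C^n_z\times\C^d_w$ be a $\mathcal C^2$ generic real submanifold of codimension $d\ge1$. After a polynomial change of local holomorphic coordinates, $p=0$ and $M$ is given by
\begin{equation}\label{eqM}
\re w=h(z,\im w),\qquad h(z,v)=\la z,z\ra+o(|z|^2+|v|).
\end{equation}
Here $h$ is an $\R^d$-valued map of class $\mathcal C^2$, and $\la z,\zeta\ra=({}^t\bar zA_1\zeta,\dots,{}^t\bar zA_d\zeta)$. We parametrize $M$ and $Q$ by $x=(z,v)\in\C^n\times\R^d$, through the maps
$$Z(x)=(z,h(z,v)+iv),\qquad Z^0(x)=(z,\la z,z\ra+iv).$$
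We set $B_R=\{|z|<R,\ |v|<R^2\}$, and we denote by $\delta_t$ both of the dilations $(z,v)\mapsto(tz,t^2v)$ and $(z,w)\mapsto(tz,t^2w)$. The standard basis of $\C^n$ is $e_1,\dots,e_n$.

\begin{defi}
$M$ is {\it Levi non-degenerate} at $0$ in the sense of Beloshapka if
\begin{center}
\begin{tabular}{cl}
$\aaa$ & $A_1,\dots,A_d$ are linearly independent, and\\
$\bbb$ & $\ker A_1\cap\dots\cap\ker A_d=\{0\}$.
\end{tabular}
\end{center}
\end{defi}
Full non-degeneracy \cite{BBM} consists of condition $\fff$, which is case i of Corollary \ref{cortwo}, and of Tumanov's condition $\ttt$ that some real combination of the $A_j$ be invertible. They imply $\aaa$ and $\bbb$ respectively.

Let $\g$ be the real vector space of holomorphic polynomial maps $Y=(f,g):\C^N\to\C^n\times\C^d$ such that
\begin{equation}\label{eqg}
\re\,(g-2\la z,f\ra)=0\quad\mbox{on }Q.
\end{equation}
A polynomial map $Y:\C^N\to\C^N$ has {\it weight} $j$ if $Y_t:=\delta_t^{-1}\circ Y\circ\delta_t$ equals $t^jY$. The elements of $\g$ of weight $j$ form the space $\g_j$, and $\g=\bigoplus_{j\ge-2}\g_j$.

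\begin{remark}\label{remhyp}
Equation \eqref{eqg} says that the flow of $Y$ preserves $Q$. Under the hypothesis of Theorem \ref{theomain}, therefore, no nonzero $Y\in\g$ satisfies $Y=O(|Z|^{k+1})$. This forces $\aaa$ and $\bbb$. Indeed, if $\sum c_jA_j=0$ with $c\in\R^d\setminus\{0\}$, then $(0,i(ic\cdot w)^{k+1}c)\in\g$. If $\xi\ne0$ lies in the kernel of every $A_j$, then $(z_1^{k+1}\xi,0)\in\g$.
\end{remark}

From now on we assume $\aaa$ and $\bbb$. All constants may depend on $Q$.

\begin{lemma}\label{lemdata}
If $Y=(f,g)\in\g$ and $g(0,w)$, $f(0,w)$, $\partial_zf(0,w)$ vanish identically, then $Y=0$.
\end{lemma}
\begin{proof}
Let $f_m,g_m$ be the parts of degree $m$ in $z$. Suppose that $Y\ne0$, and take the least $m\geq 1$ with $(f_{m-1},g_m)\neq0$. The terms of degree $m$ in $(z,\bar z)$ in \eqref{eqg} give
$$\re\left(g_m(z,iv)-2\la z,f_{m-1}(z,iv)\ra\right)=0.$$
If $m\le2$, then $f_{m-1}=0$ by assumption. If $m\ge3$, then the bidegrees $(m,0)$, $(m-1,1)$, $(1,m-1)$, $(0,m)$ are distinct. In both cases $g_m=0$ and $\la z,f_{m-1}\ra=0$. By $\bbb$ we get $f_{m-1}=0$, a contradiction.
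\end{proof}

\subsection{The linear problem}
\begin{defi}
A {\it system} on an open subset of $\C^n\times\R^d$ is a pair $S=(b,a)$ of $\mathcal C^1$ maps, where $b=(b_1,\dots,b_n)$ with $b_j$ valued in $\C^d$, and $a$ is valued in the complex $d\times N$ matrices. We set
$$\Lb_j=\partial_{\bar z_j}+b_j\cdot\partial_v,$$
and we let $L_j$ be the conjugate vector field. A {\it solution} of $S$ is a $\mathcal C^1$ map $u=(f,g)$ with values in $\C^n\times\C^d$ such that
$$\Lb_1u=\dots=\Lb_nu=0,\qquad \re\,(au)=0.$$
The {\it model system} $S^0=(b^0,a^0)$ is given by $b^0_j=i\la e_j,z\ra$ and $a^0u=g-2\la z,f\ra$.
\end{defi}

The CR vector fields of $M$ are the $\Lb_j$ with
\begin{equation}\label{eqb}
b_j=i(I-ih_v)^{-1}h_{\bar z_j},
\end{equation}
where $h_v$ is the Jacobian matrix of $h$ in $v$. Write $a=(a',a'')$, where $a'$ consists of the first $n$ columns. We call $S=(b,a)$ an {\it admissible system on $M$} if it is defined near $0$, if $b$ is given by \eqref{eqb}, if $a(0)=(0,I)$, and if $a'$ and $(a^0)'$ have the same first derivatives in $z,\bar z$ at $0$.

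Put $\rho(z,w)=\re w-h(z,\im w)$. Then
\begin{equation}\label{eqa}
a=2\,\partial\rho\circ Z=(-2h_z,\,I+ih_v)
\end{equation}
defines an admissible system. Its solutions are the $\mathcal C^1$ vector fields tangent to $M$ whose components are CR functions, that is, the $\mathcal C^1$ infinitesimal CR automorphisms of $M$.

\begin{lemma}\label{lemlin}
Let $F:(M,0)\to(M,0)$ be a germ of CR map of class $\mathcal C^1$ with $F(Z)=Z+o(|Z|)$. Then $u=F\circ Z-Z$ solves an admissible system on $M$.
\end{lemma}
\begin{proof}
The map $u$ is CR. Set $a=2\int_0^1\partial\rho(Z+su)\,ds$, which is of class $\mathcal C^1$. Then $\re\,(au)=\rho(F\circ Z)-\rho(Z)=0$. Since $u(0)=0$ and $du(0)=0$, the map $a$ has the same $1$-jet at $0$ as \eqref{eqa}.
\end{proof}

Given an admissible system $S$ and a map $u=(f,g)$, we set
$$h_t=t^{-2}h\circ\delta_t,\qquad S_t=\left(t^{-1}b,(t^{-1}a',a'')\right)\circ\delta_t,\qquad u_t=(t^{-1}f,t^{-2}g)\circ\delta_t,$$
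and $Z_t=(z,W_t)$ with $W_t=h_t+iv$. If $u$ solves $S$, then $u_t$ solves $S_t$. The first component of $S_t$ is given by \eqref{eqb} with $h_t$ in place of $h$, and $(Y\circ Z)_t=Y_t\circ Z_t$ for every polynomial map $Y$. By the chain rule, on every $B_R$ and as $t\to0$,
\begin{equation}\label{eqdil}
\begin{gathered}
\|S_t-S^0\|_{\mathcal C^1}\to0,\qquad \|Z_t-Z^0\|_{\mathcal C^0}\to0,\\
|\partial_vS_t|+|\partial_vh_t|\le Ct,\qquad |h_t(z,v)|\le C(|z|^2+t|v|).
\end{gathered}
\end{equation}
The convergence in the first line has no rate. The rate in the second line is what will give the optimal jet order.

\subsection{Solutions of the model system}
For any system and any $\xi\in\C^n$, we set $L_\xi=\sum\xi_jL_j$ and $\Lb_\xi=\sum\bar\xi_j\Lb_j$. For the model system,
\begin{equation}\label{eqbracket}
[L_\xi,\Lb_\xi]=2i\la\xi,\xi\ra\cdot\partial_v.
\end{equation}
The finite dimensionality of $\g$ is well known \cite{be1}. We need it for weak solutions, so we include a proof.

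\begin{lemma}\label{lemmodel}
The space $\g$ is finite dimensional. Every $u\in L^2_{loc}(B_R)$ which solves $S^0$ in the sense of distributions is equal to $Y\circ Z^0$ for some $Y\in\g$.
\end{lemma}
\begin{proof}
Let $\varphi=g-2\la z,f\ra$. Then $\Lb_j\varphi=-2\la e_j,f\ra$, so $\Lb_\xi^2\varphi=0$. Since $\bar\varphi=-\varphi$, we also have $L_\xi^2\varphi=0$. The operator $T=[L_\xi,\Lb_\xi]$ commutes with $L_\xi$ and $\Lb_\xi$. With $H=\Lb_\xi L_\xi$ this gives
$$\Lb_\xi^2L_\xi^2=H(H-T),\qquad L_\xi^2\Lb_\xi^2=(H+T)(H+2T).$$
Both operators annihilate $\varphi$. Subtracting, we find $HT\varphi=-\frac12T^2\varphi$, and then $0=TH(H-T)\varphi=\frac34T^3\varphi$.

By $\aaa$, the vectors $\la\xi,\xi\ra$ span $\R^d$. Hence $\varphi$ is a polynomial of degree at most $2d$ in $v$, whose coefficients are distributions in $z$. The same then holds for $\la e_j,f\ra$, for $f$ by $\bbb$, and for $g$. We may thus write
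$$u=\sum_{|\beta|\le2d}c_\beta(z)(\la z,z\ra+iv)^\beta,$$
and the equations $\Lb_ju=0$ show that the $c_\beta$ are holomorphic. Each weighted homogeneous component of $Y=\sum c_\beta(z)w^\beta$ lies in $\g$ and has degree at most $2d$ in $w$. By Lemma \ref{lemdata}, the components of weight greater than $4d$ vanish. So $Y\in\g$. Applied to the elements of $\g$, the argument shows that $\g_j=0$ for $j>4d$.
\end{proof}

\section{An a priori estimate}

In this section $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and the scalar product of $L^2(\C^n\times\R^d)$, and $D_v=-i\partial_v$. The {\it spectrum} of a function is the closure of the set of frequencies occurring in its Fourier transform in $v$. Fix an even function $\psi\in\mathcal C_c^\infty(\{|\tau|<2\})$, with $0\le\psi\le1$ and $\psi=1$ for $|\tau|\le1$, and set $\Pi_\Lambda=\psi(D_v/\Lambda)$.

\begin{prop}\label{propest}
For every $R\ge1$ there is $\varepsilon>0$ with the following property. Let $S$ be a system with $\|S-S^0\|_{\mathcal C^1(B_{2R})}\le\varepsilon$, let $\mu=\sup_{B_{2R}}|\partial_vS|$, and let $u\in L^2(B_R)$ be a solution. Then for all real $\chi\in\mathcal C_c^\infty(B_R)$, $s\ge1/2$ and $\Lambda\ge2$,
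$$\|(1-\Pi_\Lambda)(\chi u)\|\le C\left(\Lambda^{-s}+\mu\Lambda^{-1/2}\right)\|u\|_{L^2(B_R)},$$
where $C$ depends only on $Q$, $R$, $\chi$ and $s$.
\end{prop}

For the proof, we replace $S(z,v)$ by $S(z,\pi(v))$, where $\pi:\R^d\to\{|v|<4R^2\}$ is a fixed smooth map with bounded derivative, equal to the identity for $|v|\le R^2$. This does not change $S$ on $B_R$. The system is now defined for $|z|<R$ and all $v\in\R^d$, it is $O(\varepsilon)$-close to $S^0$ in $\mathcal C^1$, and $\partial_vS=O(\mu)$. Note that $\mu=O(\varepsilon)$, since $S^0$ does not depend on $v$.

\subsection{Functions localized in frequency}
By $\aaa$, for each $\tau\in\R^d\setminus\{0\}$ there is $\xi$ with $\tau\cdot\la\xi,\xi\ra\ne0$. Using a partition of unity on the sphere, we can therefore write
$$\psi(\tau)-\psi(2\tau)=\sum_\nu\left(m_\nu(\tau)+m_\nu(-\tau)\right),$$
where the sum is finite, each $m_\nu$ is real, smooth and supported in $\{1/2\le|\tau|\le2\}$, and
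$$\tau\cdot\la\xi_\nu,\xi_\nu\ra\ge c>0\quad\mbox{on }\operatorname{supp}m_\nu$$
for some unit vector $\xi_\nu$. For $\lambda\in\{2,4,8,\dots\}$ we set
$$P_\nu^\pm=m_\nu(\pm D_v/\lambda),\qquad \Delta_\lambda=\Pi_\lambda-\Pi_{\lambda/2}=\sum_\nu(P^+_\nu+P^-_\nu).$$
We have $P_\nu^-\overline U=\overline{P_\nu^+U}$. The letter $P$ stands for any of the operators $P_\nu^\pm$.

\begin{lemma}\label{lemfreq}
Let $\varepsilon$ be small enough. Let $V$ be a $\C^N$-valued function in the Sobolev space $H^1$, which vanishes for $z$ outside a compact subset of $\{|z|<R\}$ and has spectrum in $\{|\tau|\le2\lambda\}$. Then
\begin{equation}\label{eqall}
\|V\|\le C\Big(\lambda^{1/2}\|aV\|+\sum_j\|a\Lb_jV\|+\lambda^{-1/2}\sum_j\|\Lb_jV\|\Big).
\end{equation}
If the spectrum of $V$ is contained in $\lambda\operatorname{supp}m_\nu$, then
\begin{equation}\label{eqgood}
\lambda^{1/2}\|V\|\le C\sum_j\|\Lb_jV\|.
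\end{equation}
\end{lemma}
\begin{proof}
Let $L=L_\xi$ with $|\xi|=1$. Integration by parts gives
$$\|LV\|^2-\|\Lb V\|^2=([L,\Lb]V,V)+\left((\dv L)\Lb V-(\dv\Lb)LV,\,V\right).$$
For smooth compactly supported $V$ this uses only one derivative of the coefficients, and it extends to $H^1$ by density. We have $\dv L=O(\varepsilon)$ and, by \eqref{eqbracket}, $[L,\Lb]=-2\la\xi,\xi\ra\cdot D_v+O(\varepsilon)\cdot D_v$. Since $\|D_vV\|\le2\lambda\|V\|$, it follows that
$$\|LV\|^2+2\left(\la\xi,\xi\ra\cdot D_vV,V\right)=\|\Lb V\|^2+O(\varepsilon)\left(\lambda\|V\|^2+\|LV\|^2+\|\Lb V\|^2\right).$$
Taking $\xi=\xi_\nu$ and using Plancherel's theorem, we obtain \eqref{eqgood}. Taking $\xi=e_j$, we obtain
\begin{equation}\label{eqL}
\|L_jV\|\le C\left(\lambda^{1/2}\|V\|+\|\Lb_jV\|\right).
\end{equation}

Let $G_j$ be the constant matrix defined by $G_j(f,g)=-2\la e_j,f\ra$. Then $\Lb_ja=G_j+O(\varepsilon)$, so that
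$$G_jV=\Lb_j(aV)-a\Lb_jV+O(\varepsilon)V.$$
We take the scalar product with $G_jV$ and integrate the first term by parts:
$$\|G_jV\|^2\le C\|aV\|\left(\|L_jV\|+\|V\|\right)+C\|a\Lb_jV\|\,\|V\|+C\varepsilon\|V\|^2.$$
By $\bbb$, and because $a''$ is close to $I$, we have $|V|^2\le C(|aV|^2+\sum_j|G_jV|^2)$ pointwise. Now \eqref{eqall} follows from \eqref{eqL}, from the inequality
$$\|aV\|\,\|\Lb_jV\|\le\lambda\|aV\|^2+\lambda^{-1}\|\Lb_jV\|^2,$$
and from the smallness of $\varepsilon$.
\end{proof}

We also need two elementary commutator estimates. If $c$ is an entry of $a$, $\bar a$ or $b$, then
\begin{equation}\label{eqcomm}
\|[c,P]U\|\le C\mu\lambda^{-1}\|U\|,\qquad \|[c,P]\partial_{v_l}U\|\le C\mu\|U\|.
\end{equation}
Indeed, the kernel of $[c,P]$ is $(c(z,v)-c(z,v'))\lambda^dp(\lambda(v-v'))$, where $p$ is a Schwartz function. The first bound follows from Young's inequality, and so does the second after an integration by parts.

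Set $[U]=\sup_\lambda\lambda^{1/2}\|\Delta_\lambda U\|$. Summing geometric series, we get
$$\|(1-\Pi_\lambda)U\|\le C\lambda^{-1/2}[U],\qquad \|\partial_v\Pi_\lambda U\|\le C\left(\|U\|+\lambda^{1/2}[U]\right).$$
Since $[\Lb_j,P]=\sum_l[b_{jl},P]\partial_{v_l}$, we may apply the first bound in \eqref{eqcomm} to $\partial_{v_l}\Pi_\lambda U$ and the second to $(1-\Pi_\lambda)U$. This gives
\begin{equation}\label{eqcomm2}
\|[\Lb_j,P]U\|\le C\mu\lambda^{-1/2}\left(\|U\|+[U]\right).
\end{equation}

\subsection{Proof of Proposition \ref{propest}}
We may assume that $\|u\|_{L^2(B_R)}=1$. In this proof, constants denoted by $C$ do not depend on $\chi$, while those denoted by $C_\chi$ may. For fixed $\lambda$, set
\begin{align*}
X(\chi)&=\max_P\|P(\chi u)\|,& X^+(\chi)&=\max_\nu\|P^+_\nu(\chi u)\|,\\
X^a(\chi)&=\max_P\|aP(\chi u)\|,& \Gamma(\chi)&=\max_{P,j}\|[\Lb_j,P](\chi u)\|.
\end{align*}
We write $X(\partial\chi)$ and $X(\partial^2\chi)$ for the maximum of $X$ over the real partial derivatives of $\chi$ of order one and two, and similarly for the other quantities.

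Since $\Lb_ju=0$, the first bound in \eqref{eqcomm} gives
\begin{equation}\label{eqLP}
\Lb_jP(\chi u)=[\Lb_j,P](\chi u)+P\left((\partial_{\bar z_j}\chi)u\right)+\sum_lb_{jl}\,P\left((\partial_{v_l}\chi)u\right)+\mathcal R,
\end{equation}
with $\|\mathcal R\|\le C_\chi\mu\lambda^{-1}$. From \eqref{eqgood} and \eqref{eqLP} we obtain
\begin{equation}\label{eq1}
X^+(\chi)\le C\lambda^{-1/2}\left(\Gamma(\chi)+X^+(\partial\chi)\right)+C_\chi\mu\lambda^{-1}.
\end{equation}
The equation $\re\,(au)=0$ transfers this information to the opposite frequencies. Indeed, up to errors of norm at most $C_\chi\mu\lambda^{-1}$,
$$aP_\nu^-(\chi u)\approx P_\nu^-(a\chi u)=-P_\nu^-(\bar a\,\overline{\chi u})\approx-\bar a\,\overline{P_\nu^+(\chi u)}.$$
Hence
\begin{equation}\label{eq2}
X^a(\chi)\le CX^+(\chi)+C_\chi\mu\lambda^{-1}.
\end{equation}
Finally, \eqref{eqall} and \eqref{eqLP} give
$$X(\chi)\le C\left(\lambda^{1/2}X^a(\chi)+X^a(\partial\chi)+\Gamma(\chi)+\lambda^{-1/2}X(\partial\chi)\right)+C_\chi\mu\lambda^{-1}.$$
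Inserting \eqref{eq2} and then \eqref{eq1}, we find
$$X(\chi)\le C\left(\Gamma(\chi)+X^+(\partial\chi)+\lambda^{-1/2}X(\partial\chi)\right)+C_\chi\mu\lambda^{-1/2}.$$
We apply \eqref{eq1} once more, now to the derivatives of $\chi$, and use the bound $\Gamma(\partial\chi)\le C_\chi\mu$ from \eqref{eqcomm}. The result is
\begin{equation}\label{eq3}
X(\chi)\le C\,\Gamma(\chi)+C\lambda^{-1/2}\left(X(\partial\chi)+X(\partial^2\chi)\right)+C_\chi\mu\lambda^{-1/2}.
\end{equation}

The number $[\chi u]$ is finite, because $\chi u\in\mathcal C^1_c$. Also $\|\Delta_\lambda(\chi u)\|\le CX(\chi)$, and trivially $X(\partial\chi)+X(\partial^2\chi)\le C_\chi$. Thus \eqref{eq3} and \eqref{eqcomm2} give
$$[\chi u]\le C\mu[\chi u]+C_\chi.$$
As $C$ is independent of $\chi$, we can fix $\varepsilon$ so that $C\mu\le1/2$. Then $[\chi u]\le C_\chi$, and $\Gamma(\chi)\le C_\chi\mu\lambda^{-1/2}$ for every $\chi$. By induction on $2s$, starting from $s=0$, inequality \eqref{eq3} now yields
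$$X(\chi)\le C_{\chi,s}\left(\lambda^{-s}+\mu\lambda^{-1/2}\right)$$
for all $\chi$ and all $s$. Summation over the dyadic numbers $\lambda\ge\Lambda/2$ completes the proof. \qed

\subsection{A three-ball inequality}
\begin{cor}\label{corthree}
For every $R\ge1$ there is a constant $C_R$ with the following property. For every $\eta>0$ there is $\varepsilon>0$ such that, whenever $\|S-S^0\|_{\mathcal C^1(B_{4R})}\le\varepsilon$, every solution of $S$ on $B_{4R}$ satisfies
$$\int_{B_R}|u|^2\le C_R\int_{B_1}|u|^2+\eta\int_{B_{2R}}|u|^2.$$
\end{cor}
\begin{proof}
Since $Q$ is generic, a holomorphic polynomial which vanishes on an open subset of $Q$ is zero. Since $\dim\g<\infty$, we can therefore choose $C_R$ such that
$$\int_{B_R}|Y\circ Z^0|^2\le C_R\int_{B_1}|Y\circ Z^0|^2\quad\mbox{for all }Y\in\g.$$
Suppose that the statement fails for some $\eta$. Then there are systems $S^m\to S^0$ in $\mathcal C^1(B_{4R})$, and solutions $u^m$ which violate the inequality, with $\|u^m\|_{L^2(B_{2R})}=1$.

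Let $\chi\in\mathcal C_c^\infty(B_{2R})$ be real, and set $U=\chi u^m$. With $b$ and $\Lb_j$ taken from $S^m$, we have
$$\partial_{\bar z_j}U=(\Lb_j\chi)u^m+(\dv_vb_j)U-\dv_v(b_jU).$$
So for fixed $\Lambda$ the derivatives of $\Pi_\Lambda U$ in $\bar z$ and $v$ are bounded in $L^2$, uniformly in $m$. The derivatives in $z_j$ and $\bar z_j$ have the same norm. Thus $\Pi_\Lambda U$ is bounded in $H^1$. On the other hand, $\|(1-\Pi_\Lambda)U\|\le C\Lambda^{-1/2}$ by Proposition \ref{propest}. By Rellich's theorem, a subsequence of $(u^m)$ converges in $L^2_{loc}(B_{2R})$.

The coefficients converge in $\mathcal C^1$, so the limit is a weak solution of $S^0$. By Lemma \ref{lemmodel} it is of the form $Y\circ Z^0$ with $Y\in\g$. It satisfies $\int_{B_R}|Y\circ Z^0|^2\ge C_R\int_{B_1}|Y\circ Z^0|^2+\eta$, which contradicts the choice of $C_R$.
\end{proof}

\section{Doubling and unique continuation}

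The last term in Corollary \ref{corthree} involves a larger ball, so the inequality alone does not exclude a zero of infinite order. We remove this term by using the inequality at all nearby points and at all scales.

\subsection{Change of center and scale}
Let $S$ be a system with $\|S-S^0\|_{\mathcal C^1(B_2)}\le\varepsilon\le1$. For $x=(z_0,v_0)\in B_2$ and $r>0$, we set
$$\Phi_{x,r}(z,v)=\Big(z_0+rz,\ v_0+2r\re\sum_j\bar z_jb_j(x)+r^2v\Big),\qquad B(x,r)=\Phi_{x,r}(B_1).$$
Then $\Phi_{x,r}(B_R)=B(x,Rr)$, and $|D\Phi_{x,r}|\le Cr$ for $r\le1$. For a solution $u$ on $B_2$ we define
$$E(x,r)=\int_{B(x,r)}\left(r^2|u|^2+|au|^2\right).$$

\begin{lemma}\label{lemthree}
For every $R\ge1$ there are $C'_R\ge1$ and $r_R>0$ with the following property. Given $\eta>0$, if $\varepsilon$ is small enough, then every solution satisfies
$$E(x,Rr)\le C'_R\,E(x,r)+\eta\,E(x,2Rr)\qquad\mbox{for } x\in B_1,\ r\le r_R.$$
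\end{lemma}
\begin{proof}
Choose $r_R\le1$ so that $B(x,4Rr)\subset B_2$, and write $\Phi=\Phi_{x,r}$. We define
$$\tilde u=(\tilde f,\tilde g)=\left(rf\circ\Phi,\ a(x)\,(u\circ\Phi)\right).$$
Since $a''(x)$ is close to $I$, we have $r\,u\circ\Phi=\Xi\tilde u$ for a constant matrix $\Xi$ with $|\Xi|\le C$. Put $\alpha=a-a^0$, $\beta=b-b^0$, and
\begin{align*}
\tilde b&=r^{-1}(b\circ\Phi-b(x))=b^0+r^{-1}(\beta\circ\Phi-\beta(x)),\\
\tilde a&=a^0+r^{-1}(\alpha\circ\Phi-\alpha(x))\,\Xi.
\end{align*}
The chain rule gives $(\partial_{\bar z_j}+\tilde b_j\cdot\partial_v)(u\circ\Phi)=r(\Lb_ju)\circ\Phi=0$. Moreover,
$$(au)\circ\Phi=\tilde g+(a\circ\Phi-a(x))(u\circ\Phi)=\tilde a\tilde u,$$
because $(a^0\circ\Phi-a^0(x))(u\circ\Phi)=-2\la z,\tilde f\ra$. Hence $\tilde u$ solves the system $\tilde S=(\tilde b,\tilde a)$. Since $|D\Phi|\le Cr$, we have $\|\tilde S-S^0\|_{\mathcal C^1(B_{4R})}\le C(R)\varepsilon$.

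The formulas above, with $|a\circ\Phi-a(x)|\le C(R)r$, also show that $|\tilde u|^2$ and $(r^2|u|^2+|au|^2)\circ\Phi$ are comparable on $B_{2R}$, with constants depending only on $Q$ and $R$. The Jacobian of $\Phi$ is constant, so the lemma follows from Corollary \ref{corthree} applied to $\tilde u$.
\end{proof}

We next record the geometry of the balls $B(x,r)$. Let $x\in B_1$, let $r$ be small, and let $y=\Phi_{x,r}(y')$ with $y'\in B_R$. Then
$$\Phi_{x,r}^{-1}\circ\Phi_{y,r}(z,v)=y'+\Big(z,\ v+\frac2r\re\sum_j\bar z_j\left(b_j(y)-b_j(x)\right)\Big),$$
and $|b(y)-b(x)|\le C(R)r$. The linear part of this map is thus a shear of bounded norm. Taking $R=1$, we find a constant $K\ge2$ such that
\begin{enumerate}[(G1)]
\item $B(y,r)\subset B(x,Kr)$ whenever $y\in B(x,r)$.
\end{enumerate}
Taking $R=2K$, we see that for $y'\in B_{2K}$ the set $\Phi_{x,r}^{-1}(B(y,r/2))$ contains a Euclidean ball of fixed radius centered at $y'$. Since $B_{2K}$ is bounded and convex, there is an integer $m$ such that
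\begin{enumerate}[(G1)]
\setcounter{enumi}{1}
\item for each $y\in B(x,2Kr)$ there is a chain $x=x_0,x_1,\dots,x_m=y$ with $x_{l+1}\in B(x_l,r/2)$;
\item $B(x,2Kr)$ is covered by $m$ balls $B(y,r/2)$ with $y\in B(x,2Kr)$.
\end{enumerate}
For (G2), divide the segment $[x,y]$ into $m$ equal parts. Both $K$ and $m$ depend only on $Q$.

\subsection{The doubling inequality}
\begin{prop}\label{propdouble}
There are positive constants $\varepsilon_0$, $r_0$ and $C$, depending only on $Q$, such that if $\|S-S^0\|_{\mathcal C^1(B_2)}\le\varepsilon_0$, then every solution of $S$ on $B_2$ satisfies
$$E(0,2r)\le C\,E(0,r)\qquad\mbox{for } 0<r\le r_0.$$
\end{prop}
\begin{proof}
Set $C_1=16K^2m$, $\theta=1/(4C'_K)$ and $\eta=\theta^{m-1}/(4C_1)$. Let $\varepsilon_0$ be given by Lemma \ref{lemthree} for $R=K$ and this value of $\eta$. For $i\ge0$ define
$$s_i=2^{-i/m}r,\qquad \Omega_0=\{0\},\qquad \Omega_{i+1}=\bigcup_{x\in\Omega_i}B(x,s_i),\qquad E_i=\sup_{x\in\Omega_i}E(x,s_i).$$
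All the sets $\Omega_i$ lie within distance $C\sum s_i=O(r)$ of the origin. So if $r_0$ is small, all the balls below lie in $B_1$, and the sequence $(E_i)$ is bounded.

Let $x\in\Omega_i$. Since $s_{i+l}\ge s_i/2$ for $l\le m$, property (G2) gives $B(x,2Ks_i)\subset\Omega_{i+m}$. Since $s_{i+m}=s_i/2$, property (G3) then gives
\begin{equation}\label{eqcover}
E(x,2Ks_i)\le C_1E_{i+m}.
\end{equation}
Any $y\in\Omega_{i+1}$ belongs to $B(x,s_i)$ for some $x\in\Omega_i$, and then $E(y,s_{i+1})\le E(x,Ks_i)$ by (G1). Hence Lemma \ref{lemthree} and \eqref{eqcover} imply
$$E_{i+1}\le C'_KE_i+\eta C_1E_{i+m}.$$
The number $\Psi=\sup_i\theta^iE_i$ is finite, and for all $i\ge0$,
$$\theta^{i+1}E_{i+1}\le\left(C'_K\theta+\eta C_1\theta^{1-m}\right)\Psi=\Psi/2.$$
Therefore $\Psi=E_0=E(0,r)$. Using \eqref{eqcover} with $i=0$, we conclude that
$$E(0,2r)\le C_1E_m\le C_1\theta^{-m}E(0,r).\qedhere$$
\end{proof}

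\begin{cor}\label{corucp}
Let $u$ solve an admissible system $S$ on $M$. If $\|u_t\|_{L^2(B_1)}=O(t^\sigma)$ as $t\to0$ for every $\sigma$, then $u=0$ near $0$.
\end{cor}
\begin{proof}
By \eqref{eqdil}, Proposition \ref{propdouble} applies to $S_{t_0}$ and $u_{t_0}$ for some fixed $t_0>0$. For this system $b(0)=0$, so that $B(0,r)=B_r$. By hypothesis, $E(0,r)$ tends to zero faster than any power of $r$. Since $E(0,r_0)\le C^iE(0,2^{-i}r_0)$ for all $i$, we get $E(0,r_0)=0$.
\end{proof}

\section{The first term of a solution}

In this section we prove the following theorem.

\begin{theo}\label{theolead}
Let $M$ be a $\mathcal C^2$ generic real submanifold given by \eqref{eqM}, Levi non-degenerate at $0$. Let $u$ be a solution of an admissible system on $M$ whose germ at $0$ is not zero. Then there exist an integer $j$, a nonzero $Y\in\g_j$ and $\kappa>0$ such that
\begin{equation}\label{eqlead}
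\|u_t-t^j\,Y\circ Z_t\|_{L^2(B_2)}=O(t^{j+\kappa})\qquad\mbox{as }t\to0.
\end{equation}
If moreover $u(x)=o(|x|^k)$, where $|x|$ is the Euclidean norm, then $Y=O(|Z|^{k+1})$.
\end{theo}

Constants may now depend on $M$, on the system and on $u$, but not on $t$, which is always taken small.

\subsection{Holomorphic approximation}
We let $\Lambda=t^{-\gamma}$, where $\gamma\in(0,1)$ will be chosen in each application. The convolution kernel of $\Pi_\Lambda$ is the entire function
$$\Theta_\Lambda(\omega)=(2\pi)^{-d}\int e^{i\tau\cdot\omega}\psi(\tau/\Lambda)\,d\tau,\qquad\omega\in\C^d.$$
On any strip $|\im\omega|\le C/\Lambda$, and for every $m$, it satisfies
\begin{equation}\label{eqkernel}
|\Theta_\Lambda(\omega)|+\Lambda^{-1}|\nabla\Theta_\Lambda(\omega)|\le C_m\Lambda^d(1+\Lambda|\re\omega|)^{-m}.
\end{equation}
It also reproduces polynomials: $\int_{\R^d}\Theta_\Lambda(\omega-v)\,p(v)\,dv=p(\omega)$. This holds for real $\omega$ because $\psi=1$ near $0$, and for all $\omega$ by analytic continuation.

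Fix a real function $\chi_0\in\mathcal C_c^\infty(\{|v|<4\})$ equal to $1$ for $|v|\le3$, and set
$$\mathcal D=\left\{(z,w)\ \big|\ \max_j|z_j|<\Lambda^{-1/2},\ |\re w|<\Lambda^{-1},\ |\im w|<1\right\}.$$
We say that a bounded function $U\in\mathcal C^1(B_2)$ is {\it $t$-CR} if it is annihilated by the vector fields $\Lb_j$ of $S_t$. We write $\|U\|_\infty$ for its supremum on $B_2$.

\begin{lemma}\label{lemapprox}
There is a linear operator $\mathcal H$, from $t$-CR functions to holomorphic functions on $\mathcal D$, such that for all $(z,w)\in\mathcal D$ and all $m$:
\begin{enumerate}[i.]
\item $|\mathcal HU(z,w)|\le C\sup_{|v|<4}|U(z,v)|+C_m\Lambda^{-m}\|U\|_\infty$;
\item $|\mathcal HU(z,w)|\le C\Lambda^N\|U\|_{L^2(B_2)}+C_m\Lambda^{-m}\|U\|_\infty$;
\item if $(z,w)=Z_t(z,v)$, then
$$|\mathcal HU(z,w)-\Pi_\Lambda(\chi_0U)(z,v)|\le Ct\Lambda^{d+1}\|U(z,\cdot)\|_{L^2(|v|<4)}+C_m\Lambda^{-m}\|U\|_\infty;$$
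\item $\mathcal H(y\circ Z_t)=y+O(t\Lambda^{d+1})$ uniformly on $\mathcal D$, for each fixed holomorphic polynomial $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $J=\det(I-i\partial_vh_t)$, so that $J=1+O(t)$. For $\max|z_j|\le4\Lambda^{-1/2}$, $|\re w|<\Lambda^{-1}$ and $|\im w|<1$, we define
$$\mathcal JU(z,w)=\int\Theta_\Lambda\big(-i(w-W_t(z,v))\big)\,\chi_0(v)\,U(z,v)\,J(z,v)\,dv.$$
This function is holomorphic in $w$. The argument of $\Theta_\Lambda$ has real part $\im w-v$, and its imaginary part is $O(1/\Lambda)$ by \eqref{eqdil}. So \eqref{eqkernel} applies.

The function $J$ is the Jacobian in $v$ of the $\mathcal C^2$ map $-iW_t$, which is annihilated by $\Lb_j$. Since the cofactor matrix of a Jacobian matrix is divergence free, we have $\partial_{\bar z_j}J+\dv_v(b_jJ)=0$, where $b_j$ is taken from $S_t$. Consequently
$$\partial_{\bar z_j}\int\Psi J\,dv=\int(\Lb_j\Psi)J\,dv$$
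for every $\mathcal C^1$ function $\Psi$ with compact support in $v$. In the integral defining $\mathcal JU$, the only factor of $\Psi$ not annihilated by $\Lb_j$ is $\chi_0$, and $|\im w-v|\ge2$ on the support of $d\chi_0$. Hence
$$|\partial_{\bar z_j}\mathcal JU|\le C_m\Lambda^{-m}\|U\|_\infty.$$
We define $\mathcal HU(\cdot,w)$ as the Cauchy integral of $\mathcal JU(\cdot,w)$ over the torus $\{|z_j|=4\Lambda^{-1/2}\}$. It is holomorphic in $(z,w)$. The Cauchy--Pompeiu formula, applied in one variable after another, gives
\begin{equation}\label{eqHJ}
|\mathcal HU-\mathcal JU|\le C_m\Lambda^{-m}\|U\|_\infty\qquad\mbox{for }\max|z_j|<2\Lambda^{-1/2}.
\end{equation}

Now i follows from \eqref{eqkernel} and \eqref{eqHJ}. For ii, note that $|\mathcal JU(z,w)|\le C\Lambda^{d/2}\|U(z,\cdot)\|_{L^2}$, and apply the mean value inequality to $\mathcal HU(\cdot,w)$ on polydiscs of radius $\Lambda^{-1/2}$.

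Next, fix $|v_0|<4$. Since $h_t(z,v)=h_t(z,v_0)+O(t)$, the gradient bound in \eqref{eqkernel} gives
$$\mathcal JU(z,w)=\int\Theta_\Lambda(\omega-v)\chi_0(v)U(z,v)\,dv+O(t\Lambda^{d+1})\|U(z,\cdot)\|_{L^2(|v|<4)},$$
where $\omega=-i(w-h_t(z,v_0))$. If $w=W_t(z,v_0)$, then $\omega=v_0$, and we obtain iii.

For iv, take $v_0=0$ and $U=y\circ Z_t=y(z,h_t(z,0)+iv)+O(t)$. Removing $\chi_0$ from the integral of the main term costs $O(\Lambda^{-m})$, because $|\re\omega|<1$. The reproducing property then gives the value $y(z,h_t(z,0)+i\omega)=y(z,w)$.
\end{proof}

We shall apply $\mathcal H$ to functions with $\|U\|_\infty=O(t^{-2})$, such as the components of $u_t$. For these, the terms $\Lambda^{-m}\|U\|_\infty$ are smaller than any power of $t$, and we omit them.

\begin{lemma}\label{lemgain}
For each $\sigma_0\ge-2$ there are $\kappa_0>0$ and an integer $D$ with the following property. If $\sigma\le\sigma_0$ and $\|u_t\|_{L^2(B_1)}=O(t^\sigma)$, then for each small $t$ there is a holomorphic polynomial map $p^t$ of degree less than $D$ such that
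$$\|(u-p^t\circ Z)_t\|_{L^2(B_1)}=O(t^{\sigma+\kappa_0}).$$
\end{lemma}
\begin{proof}
Choose an integer $q\ge N+3+\sigma_0$, and set
$$\gamma=\frac1{q+d+1},\qquad D=2(N+q),\qquad \theta=\Lambda^{-1}=t^\gamma.$$
Thus $t\Lambda^{d+1}=\theta^q$. Note that $\|u_t\|_{L^2(B_2)}\le C\|u_{2t}\|_{L^2(B_1)}=O(t^\sigma)$.

We apply Proposition \ref{propest} to $S_t$, with $R=2$, $s=q$, and a cutoff which equals $\chi_0(v)$ for $|z|\le1$. Here $\mu=O(t)$ by \eqref{eqdil}, so
$$\|u_t-\Pi_\Lambda(\chi_0u_t)\|_{L^2(B_1)}\le C(\Lambda^{-q}+t)\,t^\sigma\le C\theta^qt^\sigma.$$
On $B_\theta$ we have $|z|<\theta$ and $|W_t|\le C\theta^2$, so $Z_t(B_\theta)\subset\mathcal D$. By part iii of Lemma \ref{lemapprox},
$$\|u_t-(\mathcal Hu_t)\circ Z_t\|_{L^2(B_\theta)}\le C\theta^qt^\sigma.$$

By part ii, $|\mathcal Hu_t|\le C\theta^{-N}t^\sigma$ on $\mathcal D$. The set $\mathcal D$ contains the polydisc with radii $\theta^{1/2}$ in $z$ and $\theta/d$ in $w$, and $Z_t(B_\theta)$ lies in the image of this polydisc under multiplication by $C\theta^{1/2}$. Let $p$ be the Taylor polynomial of $\mathcal Hu_t$ at $0$ of degree $D-1$. By the Cauchy estimates, on $Z_t(B_\theta)$,
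$$|\mathcal Hu_t-p|\le C\theta^{D/2-N}t^\sigma=C\theta^qt^\sigma.$$
Hence $\|u_t-p\circ Z_t\|_{L^2(B_\theta)}\le C\theta^qt^\sigma$. Dilating by $\theta$, we obtain
$$\|u_{\theta t}-p_\theta\circ Z_{\theta t}\|_{L^2(B_1)}\le C\theta^{q-N-2}t^\sigma\le C\,\theta\,(\theta t)^\sigma.$$
The number $t'=\theta t=t^{1+\gamma}$ takes all small positive values, and $\theta=(t')^{\kappa_0}$ with $\kappa_0=\gamma/(1+\gamma)$. This proves the lemma, with $p^{t'}=p_{1/t}$.
\end{proof}

\subsection{Existence of the first term}
We prove \eqref{eqlead}. Let $\sigma_0$ be the supremum of the numbers $\sigma$ such that $\|u_t\|_{L^2(B_1)}=O(t^\sigma)$. We have $\sigma_0\ge-2$ since $u$ is bounded, and $\sigma_0<\infty$ by Corollary \ref{corucp}. Apply Lemma \ref{lemgain} with $\sigma$ close to $\sigma_0$. We find a number $\sigma_1>\sigma_0$, which we may take non-integer, and polynomial maps $p^t$ of degree less than $D$, such that
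$$\|(u-p^t\circ Z)_t\|_{L^2(B_1)}\le Ct^{\sigma_1}.$$

On polynomial maps of degree less than $D$, the norms $p\mapsto\|p\circ Z_t\|_{L^2(B_1)}$ are uniformly equivalent to a fixed norm $|\cdot|$ for small $t$. This is because $Z_t\to Z^0$ and $Q$ is generic. Comparing the approximations at the scales $t$ and $t/2$, we see that the components of weight $i$ satisfy
$$|p^t_{(i)}-p^{t/2}_{(i)}|\le Ct^{\sigma_1-i}.$$
Let $t\to0$ through the powers of $1/2$ and sum these inequalities. If $i<\sigma_1$, then $p^t_{(i)}$ has a limit $p_{(i)}$, and $|p^t_{(i)}-p_{(i)}|\le Ct^{\sigma_1-i}$. If $i>\sigma_1$, then $|p^t_{(i)}|\le Ct^{\sigma_1-i}$. The polynomial map $p=\sum_{i<\sigma_1}p_{(i)}$ therefore satisfies
$$\|(u-p\circ Z)_t\|_{L^2(B_1)}\le Ct^{\sigma_1}$$
for dyadic $t$. The same bound follows on $B_2$ and for all small $t$.

Since $\sigma_1>\sigma_0$, the map $p$ is not zero. Let $Y=p_{(j)}$ be its nonzero component of lowest weight. Then \eqref{eqlead} holds with $\kappa=\min(1,\sigma_1-j)$. In particular $t^{-j}u_t\to Y\circ Z^0$ in $L^2(B_2)$. Since $u_t$ solves $S_t$ and $S_t\to S^0$, the limit satisfies $\re\,(a^0\,Y\circ Z^0)=0$. Thus $Y\in\g_j$.

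\subsection{Comparison with the ordinary jet}
Assume now that $u(x)=o(|x|^k)$. Suppose that some component $y$ of $Y$ contains a monomial $z^\alpha w^\beta$ with $|\alpha|+|\beta|\le k$. Put $e=1$ if $y$ is one of the first $n$ components, and $e=2$ otherwise. Then
\begin{equation}\label{eqweight}
j=|\alpha|+2|\beta|-e\le2k-e-|\alpha|.
\end{equation}
Let $U$ be the corresponding component of $u_t$. Choose $\gamma$ so small that
$$\Lambda^{k/2}\left(\Lambda^Nt^\kappa+t\Lambda^{d+1}\right)\to0\qquad\mbox{as }t\to0.$$
We compute $\partial_z^\alpha\mathcal HU(0,iv)$, for $|v|<1$, in two ways.

First, we apply part ii of Lemma \ref{lemapprox} to $U-t^jy\circ Z_t$, and use \eqref{eqlead} and part iv. This gives $t^{-j}\mathcal HU=y+O(\Lambda^Nt^\kappa+t\Lambda^{d+1})$ on $\mathcal D$. The Cauchy estimates in $z$, on the polydisc of radius $\Lambda^{-1/2}$, show that
$$t^{-j}\,\partial_z^\alpha\mathcal HU(0,iv)\to\partial_z^\alpha y(0,iv).$$

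Second, if $\max|z_l|\le t$ and $|v'|<4$, then the point $\delta_t(z,v')$ has Euclidean norm $O(t^2)$. So $U(z,v')=o(t^{2k-e})$, uniformly on this set. By part i of Lemma \ref{lemapprox}, $\mathcal HU(z,iv)=o(t^{2k-e})$ for $\max|z_l|\le t$. The Cauchy estimates on the polydisc of radius $t$, together with \eqref{eqweight}, give
$$\partial_z^\alpha\mathcal HU(0,iv)=o(t^{2k-e-|\alpha|})=o(t^j).$$

Hence $\partial_z^\alpha y(0,iv)=0$ for all $|v|<1$. This is impossible, since $y$ contains $z^\alpha w^\beta$. Thus $Y=O(|Z|^{k+1})$, and Theorem \ref{theolead} is proved. \qed

\section{Jet determination of CR automorphisms}

\begin{proof}[Proof of Theorem \ref{theomain}]
The statement is invariant under holomorphic changes of coordinates, so we may assume that $p=0$ and that $M$ is given by \eqref{eqM}. By Remark \ref{remhyp}, $M$ is Levi non-degenerate at $0$, and no nonzero element of $\g$ is $O(|Z|^{k+1})$. By Lemma \ref{lemlin}, the map $u=F\circ Z-Z$ solves an admissible system on $M$, and $u(x)=o(|x|^k)$. If the germ of $u$ were not zero, Theorem \ref{theolead} would give a nonzero $Y\in\g$ with $Y=O(|Z|^{k+1})$. So $F$ is the identity near $0$.

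Now let $F,G$ be germs of $\mathcal C^1$ CR diffeomorphisms from $M$ onto $M'$ with the same $k$-jet at $p$. The map $G^{-1}$ is CR, of class $\mathcal C^1$, and Lipschitz near $G(p)$. Hence $G^{-1}\circ F$ is a $\mathcal C^1$ CR self-map of $M$ with $G^{-1}\circ F(Z)=Z+o(|Z-p|^k)$. By the first part, $F=G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corfinite}]
Baouendi, Ebenfelt and Rothschild \cite{BER} proved that local automorphisms of a real analytic, minimal, $\ell$-non-degenerate generic submanifold of codimension $d$ are determined by their jets of order $(d+1)\ell$. This applies to $Q$ with $\ell=1$, so the first assertion follows from Theorem \ref{theomain}.

If $\g_{2k}=0$, then $\g_j=0$ for all $j\ge2k$ (see Section 2 of \cite{tu22}). Let $Y=(f,g)\in\g_j$ with $j\le2k-1$. The polynomials $g(0,w)$ and $f(0,w)$ have degree at most $k$, and $\partial_zf(0,w)$ has degree at most $k-1$. If $Y=O(|Z|^{k+1})$, all three vanish, and $Y=0$ by Lemma \ref{lemdata}. So no nonzero element of $\g$ is $O(|Z|^{k+1})$, and the proof of Theorem \ref{theomain} applies.
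\end{proof}

\begin{proof}[Proof of Corollary \ref{cortwo}]
In cases i and ii, a non-degenerate quadric has $\g_3=0$ by Sections 5 and 6 of \cite{tu22}. The same holds for $d\le3$ by \cite{be2} (see also \cite{tu22}). More generally, by Theorem 1 of \cite{am-be}, $\g_3=0$ unless $n\ge4$ and $4\le d\le(n-2)^2+1$. In cases i--iii we thus have $\g_4=0$, and Corollary \ref{corfinite} applies with $k=2$. In case iv, Theorem 0.1 of \cite{be-me26}, applied to $Q$ itself, shows that the elements of $Aut(Q,0)$ are determined by their $2$-jets. So Theorem \ref{theomain} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cordim}]
The space in question is the space of germs of solutions of the admissible system \eqref{eqa}. Let $\mathcal V_j$ be the subspace on which $\|u_t\|_{L^2(B_1)}=O(t^j)$, so that $\mathcal V_{-2}$ is the whole space. By Theorem \ref{theolead}, for $u\in\mathcal V_j$ the limit of $t^{-j}u_t$ exists and equals $Y\circ Z^0$ for some $Y\in\g_j$. The map $u\mapsto Y$ is real linear, and its kernel is $\mathcal V_{j+1}$. The same theorem shows that $\mathcal V_j=0$ for large $j$. Hence $\dim\mathcal V_{-2}\le\sum_j\dim\g_j=\dim\g$.
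\end{proof}

\end{document}
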